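\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}

\begin{document}

\title{Scale-invariant inflation with any number of scalar fields:\\ closed-form spectra and a tilt above the Starobinsky value}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study inflation in scale-invariant $R^2$ gravity with $n$ non-minimally coupled scalars and vanishing vacuum energy. For $n=1$ the model is known to reduce to single-field inflation, with a spectral index below that of Starobinsky's model. For $n>1$ the trajectories turn and entropy modes feed the curvature perturbation. We solve the slow-roll dynamics for every $n$ and obtain in closed form the spectral index at second order, the tensor-to-scalar ratio, the running and the local non-Gaussianity. At leading order, non-negative couplings always give $n_s<1-2/N$ and $r<12/N^2$. A second scalar with a small negative coupling removes this ceiling and reaches $n_s\simeq0.973$, without operators of higher dimension. For two scalars we prove that $n_s=1-(2-\delta)/N$ with $\delta>0$ implies the optimal leading-order bounds $r\le 12(1+\delta/2)/N^2$ and $\alpha_s\le-(2+\delta+\delta^2)/N^2$. Gravitational reheating leaves these predictions unchanged.

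\medskip\noindent
\textbf{Keywords} Inflation $\cdot$ Scale invariance $\cdot$ Modified gravity $\cdot$ Reheating
\end{abstract}

\section{Introduction}

The spectral index of the primordial perturbations is now measured well enough to discriminate among plateau models of inflation. Microwave background data give $n_s=0.9682\pm0.0032$ and $r<0.034$. When the DESI baryon acoustic oscillation data are added, the index moves to $n_s=0.9728\pm0.0029$ \cite{Balkenhol} (see also \cite{ACT}). The shift is tied to a tension between the data sets and may not persist \cite{BAO}. If it does, it disfavours the prediction $n_s\simeq1-2/N$ of Starobinsky's model \cite{Starobinsky}, where $N$ is the number of e-folds after horizon crossing.

Scale-invariant gravity is directly exposed to this test. In the model of Rinaldi and Vanzo \cite{RV}, the Lagrangian contains $R^2$ and a scalar with non-minimal coupling $\xi$, and the Planck mass arises from the breaking of the symmetry. Tambalo and Rinaldi \cite{TR} showed that the conserved scale current leaves a single inflaton, as in the Higgs-dilaton model \cite{HD}, and computed the spectral indices at second order in slow roll. Later analytical and numerical work has confirmed this picture \cite{FHNR,Cecchini,DR}. The outcome is the relation $r\simeq3(1-n_s)^2-64\xi^2/3$, with a tilt that can only fall below the Starobinsky value. Recent proposals to raise the tilt of plateau models use operators of dimension six \cite{GMS}, tunnelling \cite{CLR} or a waterfall field \cite{KLY}.

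Scale invariance does not fix the number of scalars, and its current freezes only one of them. A second scalar has been used to cancel the vacuum energy \cite{vdBD,GMR}. In particular, van de Bruck and Daniel \cite{vdBD} integrated a model with one non-minimal coupling and a quartic potential numerically, and found $n_s\simeq0.97$ with a running of order $10^{-2}$ for some parameters. Long-wavelength perturbations in $R+R^2$ gravity with a non-minimally coupled scalar were analysed in \cite{STY}. To our knowledge, the spectrum of the scale-invariant theory with several independent non-minimal couplings has not been found.

Here we compute it for any number of scalars, at the same order as the one-scalar spectral index of \cite{TR}. The reason this is possible is that the slow-roll flow is linear in the Klein coordinates of the hyperbolic field space, and stays linear, up to a change of time, at the next order. The number of e-folds then solves an implicit equation of the type met in Sasaki's multi-brid inflation \cite{Sasaki}, from which we borrow the method of differentiating it. The resulting spectrum is built from the moment generating function of the couplings. It shows that the Starobinsky ceiling is due to the sign of the couplings rather than to scale invariance, and it gives testable bounds when the ceiling is exceeded.

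Section \ref{II} introduces the model and its Einstein frame. The background is solved in section \ref{III}. In section \ref{IV} we derive the spectra and the bounds and compare them with the data. Section \ref{V} deals with reheating, and section \ref{VI} collects the results and their limitations.

\section{Scale-invariant model with $n$ scalars}\label{II}

With $n$ real scalars, the action of \cite{RV,TR} becomes
\begin{equation}\label{action}
I=\int\Big[\frac{\alpha}{36}R^2+\frac16\sum_i\xi_i\phi_i^2R-\frac12\sum_i(\partial\phi_i)^2-\lambda(\phi)\Big]\sqrt{-g}\,d^4x ,
\end{equation}
where $\alpha>0$ and $\lambda(\phi)$ is a quartic form. A general symmetric matrix of non-minimal couplings is brought to this diagonal form by a rotation of the fields. At least one $\xi_i$ must be positive in order to generate the Planck mass. The others may have either sign.

For $n=1$, a non-zero quartic coupling leaves a cosmological constant after symmetry breaking \cite{vdBD,Cecchini}. We therefore work on the Minkowski branch, as in \cite{DR}, and set $\lambda(\phi)=0$.

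The curvature terms in \eqref{action} are equivalent to $\eta R-(9/\alpha)(\eta-\sum_i\xi_i\phi_i^2/6)^2$, with $\eta$ an auxiliary field. We pass to the Einstein metric $2\eta g_{\mu\nu}$, in units where the reduced Planck mass is one. The scalars then have the field metric $\frac32d\eta^2/\eta^2+\sum_id\phi_i^2/(2\eta)$. Let us define
\begin{equation}
e^{2\rho}=6\eta+\frac12\sum_i\phi_i^2,\qquad z_i=\frac{e^{-\rho}\phi_i}{\sqrt2},\qquad Z=1-\sum_iz_i^2=6\eta\,e^{-2\rho}.
\end{equation}
The field metric becomes $6(d\rho-z\cdot dz/Z)^2+6(dz+z\,d\rho)^2/Z$, in which the mixed terms cancel. The action is thus
\begin{equation}\label{IE}
I_E=\int\Big[\frac R2-\frac12\gamma_{ij}\,\partial z_i\cdot\partial z_j-\frac3Z(\partial\rho)^2-V\Big]\sqrt{-g}\,d^4x ,
\end{equation}
with
\begin{equation}\label{metric}
\gamma_{ij}=\frac6Z\Big(\delta_{ij}+\frac{z_iz_j}{Z}\Big),\qquad
\gamma^{ij}=\frac Z6(\delta_{ij}-z_iz_j),\qquad V=V_0(1-y)^2 .
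\end{equation}
Here $V_0=9/(4\alpha)$, and $y\equiv y_1$ is the first of the functions
\begin{equation}
y_m=\frac2Z\sum_i\xi_i^m z_i^2 .
\end{equation}
The $z_i$ are Klein coordinates on the unit ball, and $\rho$ is the Goldstone boson. The kinetic terms are positive for any sign of the $\xi_i$. For $n=1$, the substitution $z=\tanh(\pi/\sqrt6)$ returns the inflaton $\pi$ of \cite{TR}.

The whole calculation rests on one property of these functions. Contracting $\partial_jy_m=(4\xi_j^m+2y_m)z_j/Z$ with $\gamma^{ij}$, the terms containing $y_m$ cancel, and we are left with
\begin{equation}\label{key}
\nabla^iy_m=\frac23\,\xi_i^m z_i,\qquad \nabla y_l\cdot\nabla y_m=\frac23\,y_ly_m+\frac43\,y_{l+m}.
\end{equation}
Hence the gradient flow of any function of the $y_m$ simply rescales each coordinate $z_i$.

\section{Global evolution}\label{III}

On a flat FLRW background with scale factor $a$, the Goldstone equation gives $\dot\rho\propto Z/a^3$. As in the one-scalar model, we can set $\rho$ to a constant after a few e-folds. A shift of $\rho$ is a symmetry and does not change the expansion, so its fluctuations do not enter the curvature perturbation. The $n$ fields $z_i$ remain dynamical.

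\subsection{Fixed points}

By \eqref{key}, $V$ is stationary where all the $\xi_iz_i$ vanish and on the surface $y=1$. The point $z=0$ is a de Sitter solution. Around it, the fields obey $d^2z_i/d(\ln a)^2+3\,dz_i/d\ln a=4\xi_iz_i$, and the dominant modes behave as $z_i^2\propto a^{p_i}$, with
\begin{equation}\label{p}
p_i=\sqrt{9+16\xi_i}-3=\frac83\xi_i-\frac{32}{27}\xi_i^2+\dots
\end{equation}
Directions with $\xi_i>0$ are unstable and those with $\xi_i<0$ are stable. The surface $y=1$ consists of Minkowski vacua.

\subsection{Slow-roll trajectories}

A nearly flat spectrum requires small couplings. We expand in a parameter $\vartheta$, with $\xi_i=O(\vartheta)$, keeping fixed the ratios of the couplings and the position $z$ at horizon crossing. The number of e-folds will turn out to be of order $1/\vartheta$. We write $\ell=\ln(1/\vartheta)$. At horizon crossing $y=O(\vartheta)$, while in the last few e-folds $Z=O(\vartheta)$ and $y=O(1)$. In both regimes $y_m=O(\vartheta^{m-1}|y|+\vartheta^m)$.

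Once the velocity transients have decayed, the motion is described by the Hamilton--Jacobi equations \cite{SB}. In terms of $W=\ln(3H^2)$ they read
\begin{equation}\label{HJ}
\frac{dz_i}{d\ln a}=-\nabla^iW,\qquad W=\ln V-\ln\Big(1-\frac16|\nabla W|^2\Big).
\end{equation}
Because of \eqref{key}, iterating the second equation produces only functions of the $y_m$. We may therefore write $W=W_0(y)+y_2W_1(y)+\dots$, where the omitted terms contain $y_2^2$ or some $y_m$ with $m\geq3$. The function $W_0$ obeys
\begin{equation}
W_0=\ln V-\ln\Big[1-\frac{y^2}{9}\Big(\frac{dW_0}{dy}\Big)^2\Big].
\end{equation}
This is the Hamilton--Jacobi equation of Starobinsky's model, whose canonical field is $-\sqrt{3/2}\,\ln y$. It contains no coupling and holds up to the end of inflation.

For small $y$, the first iteration gives $W=\ln V+\frac49(y^2+2y_2)+\dots$, so that
\begin{equation}\label{f}
f(y)\equiv-\frac12\frac{dW_0}{dy}=1+\frac59y+O(y^2),\qquad W_1=\frac89+O(y).
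\end{equation}
Inserting \eqref{key} and \eqref{f} in the first equation of \eqref{HJ}, we find
\begin{equation}\label{flow}
\frac{d\ln z_i^2}{d\ln a}=\frac83\xi_if(y)-\frac{32}{27}\xi_i^2+\xi_i\,O(\vartheta|y|+\vartheta^2)
=p_i\big[f(y)+O(\vartheta|y|+\vartheta^2)\big].
\end{equation}
The factor $f$ is common to all the fields. In the time $d\tau=f\,d\ln a$ the flow is therefore linear, $z_i^2\propto e^{p_i\tau}$. Since $\int|y|\,d\tau=O(\ell)$, the error in \eqref{flow} amounts to a shift of $\tau$ by $O(\vartheta\ell)$ for each field.

Let $T(z)$ be the time $\tau$ that the linear flow takes to carry $z$ to the boundary of the ball:
\begin{equation}\label{T}
\sum_iz_i^2e^{p_iT}=1 .
\end{equation}
The left-hand side is convex in $T$ and smaller than one at $T=0$. It has exactly one positive root, provided that some field with $\xi_i>0$ is non-zero. Otherwise the system approaches de Sitter space and inflation does not end. The numbers
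\begin{equation}
w_i=z_i^2e^{p_iT},\qquad \sum_iw_i=1,
\end{equation}
are constant along a trajectory and label it. We denote averages with these weights by $\langle\cdot\rangle$, and define
\begin{equation}\label{AB}
A=1-\langle e^{-pT}\rangle,\quad B=\langle e^{pT}\rangle-1,\quad
u=\frac{A'}A,\quad v=\frac{B'}B,\quad \bar p=\langle p\rangle,\quad q=\frac{\langle p^2\rangle}{\bar p}.
\end{equation}
A prime stands for $d/dT$ at fixed $w_i$. The mean $\bar p$ is the slope of the left-hand side of \eqref{T} at its root, so it is positive. By convexity $B\ge\bar pT>0$. Along the trajectory we have
\begin{equation}\label{Zy}
Z=A,\qquad y=\frac34u+O(\vartheta^2/A).
\end{equation}

The function $A$ is strictly concave, with $A(0)=0$ and $A'(0)=\bar p$. If all the fields with $w_i>0$ have non-negative couplings, $A$ is positive for every $T>0$, and the trajectory comes from a de Sitter point. If one of them has a negative coupling, $A$ vanishes again at a finite $T_0$. The trajectory then descends from the steep region $y<-1$, spends about $T_0$ e-folds on the plateau, and leaves it towards $y=1$.

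\subsection{Number of e-folds}

Let $y_e$ be the value of $y$ at which Starobinsky inflation ends, and $T_e$ the value of $T$ at $y=y_e$. We write $1/f=1-\frac59y+h(y)$, with $h=O(y^2)$. Using \eqref{Zy}, the number of e-folds down to $y_e$ is
\begin{equation}
N=\int_{T_e}^T\frac{d\sigma}{f(y(\sigma))}=T-T_e-\frac5{12}\ln\frac{A(T)}{A(T_e)}+\int_{T_e}^Th(y(\sigma))\,d\sigma+O(\vartheta\ell).
\end{equation}
On the interval of integration $y(\sigma)=3/(4\sigma)+O(\vartheta)$. It follows that $T_e=3/(4y_e)+O(\vartheta)$ and $A(T_e)=\bar p\,T_e[1+O(\vartheta)]$. It also follows that the last integral differs by $O(\vartheta\ell)$ from the convergent integral $\int_{T_e}^\infty h(3/(4\sigma))\,d\sigma$. We conclude that
\begin{equation}\label{N}
N=T-\frac5{12}\ln\frac A{\bar p}+c+O(\vartheta\ell),
\end{equation}
where the constant $c$ depends neither on the couplings nor on the trajectory. The remainder is an expansion in $\vartheta$ and $\ell$ with coefficients that are smooth in $z$, so its gradient has the same order. We show in section \ref{V} that the expansion after inflation changes only $c$ and the remainder.

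\section{Inflationary phase}\label{IV}

\subsection{Spectra}

We use the $\delta N$ formula \cite{SS} with its first correction, given by eqs.\ (33) and (35) of Nakamura and Stewart \cite{NS}. For slow-roll fields with an arbitrary field metric, starting in the vacuum, it states that
\begin{equation}\label{NSf}
\mathcal P_\zeta=\Big(\frac H{2\pi}\Big)^2|\nabla N|^2\,\big[1-2\epsilon_1-C(1-n_s)\big]_{k=aH},
\end{equation}
up to relative corrections of second order in slow roll. Here $\epsilon_1=-\dot H/H^2$ and $C=\gamma_E+\ln2-2\simeq-0.7296$. In our case the Hessian of $\ln V$ is $O(\vartheta)$ and $\epsilon_1=O(\vartheta^2)$, so the formula applies and $\epsilon_1$ can be dropped.

Differentiating \eqref{T} gives $\partial_iT=-2z_ie^{p_iT}/\bar p$. Raising the index with \eqref{metric}, we obtain
\begin{equation}
\nabla^iT=-\frac\kappa2\,z_i\big(e^{p_iT}-1\big),\qquad \kappa\equiv\frac{2A}{3\bar p}.
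\end{equation}
The operator $D=\nabla^iT\,\partial_i$ therefore acts as
\begin{align}
DT&=\frac{\kappa B}{\bar p}, & DA&=\kappa A,\nonumber\\
Dw_i&=\kappa w_i\Big(\frac{p_iB}{\bar p}-e^{p_iT}+1\Big), & D\bar p&=\kappa\,(qB-B'+\bar p).\label{D}
\end{align}
From \eqref{N} we have $|\nabla N|^2=DT-\frac56(DA/A-D\bar p/\bar p)+O(\ell)$, that is
\begin{equation}\label{gradN}
|\nabla N|^2=\frac{2AB}{3\bar p^2}\Big[1-\frac56(v-q)+O(\vartheta^2\ell)\Big].
\end{equation}
Moreover $H^2=\frac13V_0[1-\frac32u+O(\vartheta^2)]$, and at leading order $1-n_s=u+v$. Equation \eqref{NSf} then gives our main result,
\begin{equation}\label{P}
\boxed{\;\mathcal P_\zeta=\frac{AB}{8\pi^2\alpha\,\bar p^2}\Big[1-\Big(C+\frac32\Big)u-\Big(C+\frac56\Big)v+\frac56q+O(\vartheta^2\ell)\Big].\;}
\end{equation}

The wave number that crosses the horizon at $T$ satisfies $d\ln k/dT=-1+\frac5{12}u$, by \eqref{N}. The tensor spectrum is $2H^2/\pi^2$ to the same accuracy. Hence
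\begin{align}
1-n_s&=(u+v)\Big(1+\frac5{12}u\Big)-\Big(C+\frac32\Big)u'-\Big(C+\frac56\Big)v'+O(\vartheta^3\ell),\label{ns}\\
r&=\frac{12\bar p^2}{AB}\Big[1+Cu+\Big(C+\frac56\Big)v-\frac56q+O(\vartheta^2\ell)\Big],\label{r}\\
\alpha_s&=u'+v'+O(\vartheta^3),\qquad n_t=\frac32u'+O(\vartheta^3).\label{run}
\end{align}

The local non-Gaussianity is $\frac65f_{\rm NL}=\nabla^iN\nabla^jN\nabla_i\nabla_jN/|\nabla N|^4$ \cite{LR}, which at leading order equals $D\ln(DT)/(2DT)$. Setting $B_2=\langle(e^{pT}-1)^2\rangle$, eqs.\ \eqref{D} give $DB=\kappa(2BB'/\bar p-B-B_2)$, and so
\begin{equation}\label{fNL}
\frac65f_{\rm NL}=2v-q-\frac{\bar p}B-\frac{\bar pB_2}{2B^2}.
\end{equation}

The case $n=1$ provides several checks. There $u=p/(e^{pT}-1)$, $v=u+p$ and $q=p$. At leading order we recover $1-n_s=p\coth(pT/2)$ and $r=3p^2/\sinh^2(pT/2)$, hence the relation quoted in the introduction, together with $f_{\rm NL}=\frac5{12}(1-n_s)$ and $r=-8n_t$. At the next order, \eqref{flow} gives $16\epsilon_1=12p^2(1+\frac56u)/(AB)$. Equation \eqref{r} then becomes $r=16\epsilon_1(1+C\epsilon_2)$, with $\epsilon_2=d\ln\epsilon_1/d\ln a$, in agreement with \cite{TR}.

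\subsection{Non-negative couplings}

In this subsection and the next we work at leading order, where $N=T$ and
\begin{equation}\label{LO}
1-n_s=u+v,\qquad \alpha_s=u'+v',\qquad r=\frac{12\bar p^2}{AB}.
\end{equation}
The inequalities below are exact consequences of \eqref{LO}. Writing $AB$ as a double sum and symmetrizing it, we find
\begin{equation}
AB=\sum_{i,j}w_iw_j\big[\cosh p_iT+\cosh p_jT-\cosh(p_i-p_j)T-1\big].
\end{equation}
Thus $G\equiv AB/T^2=\sum_{k\ge0}b_kT^{2k}$ is an entire function, with
\begin{equation}\label{bk}
b_{k-1}=\frac1{(2k)!}\sum_{i,j}w_iw_j\big[p_i^{2k}+p_j^{2k}-(p_i-p_j)^{2k}\big],\qquad b_0=\bar p^2 .
\end{equation}
We measure the excess over the Starobinsky tilt by $\delta=2-T(1-n_s)$. With $\mathcal D=T\,d/dT$, eqs.\ \eqref{LO} take the form
\begin{equation}\label{G}
\delta=-\frac{\mathcal DG}G,\qquad r=\frac{12}{T^2}\frac{b_0}G,\qquad
T^2\alpha_s=-2+\delta-\delta^2+\frac{\mathcal D^2G}G .
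\end{equation}

Suppose that all the $\xi_i$ are non-negative. Then $|p_i-p_j|\le\max(p_i,p_j)$, so every term in \eqref{bk} is non-negative, and the diagonal terms make $b_1$ strictly positive. It follows that $\mathcal DG>0$ and $G>b_0$. For any number of scalars and on every trajectory, we therefore have
\begin{equation}\label{ceiling}
n_s<1-\frac2T,\qquad r<\frac{12}{T^2}\qquad(\text{all }\xi_i\ge0).
\end{equation}
Both bounds are approached when $p_iT\to0$ at fixed weights. In this limit the horizon is crossed close to the boundary of the ball, and we recover the universality of multi-field attractors \cite{KL,Achucarro}.

\subsection{Couplings of opposite sign}

By \eqref{ceiling}, a larger tilt needs a negative coupling. The minimal case has two scalars, with $p_1>0>p_2$. We put $x=p_1T$ and $s=-p_2T$, so that
\begin{equation}\label{AB2}
A=w_1(1-e^{-x})-w_2(e^s-1),\qquad B=w_1(e^x-1)-w_2(1-e^{-s}).
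\end{equation}

Let us fix $x$ and $s$, and increase $w_2/w_1$ from zero to $(1-e^{-x})/(e^s-1)$, where $A$ vanishes. This value is smaller than $x/s$, so $\bar p$ and $B$ stay positive and $v$ stays finite. On the other hand, $A'<0$ at the endpoint by strict concavity, so $u\to-\infty$. By continuity, \emph{for any pair of couplings of opposite sign, every value of $n_s$ between the one-scalar value and $1$ is attained on some trajectory}.

The origin of the effect is clearest in the Jordan frame, where the squared Hubble rate is proportional to $A=1-z_1^2-z_2^2$. The second field is relaxing to zero, and it was larger when the largest scales left the horizon. It lowers the power on those scales and makes the spectrum less red.

The other observables cannot be adjusted freely. For two scalars, \eqref{bk} reads
\begin{equation}
\frac{(2k)!}{2}\,b_{k-1}=w_1p_1^{2k}+w_2p_2^{2k}-w_1w_2(p_1-p_2)^{2k}.
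\end{equation}
After division by $(p_1-p_2)^{2k}$, the right-hand side is strictly decreasing in $k$ and tends to $-w_1w_2<0$. Since $b_0>0$, the coefficients change sign exactly once. In other words, there is an integer $m\ge1$ such that $(m-k)b_k\ge0$ for all $k$. Multiplying by $T^{2k}$ and by $kT^{2k}$, and summing over $k\ge1$, we obtain
\begin{equation}
G-b_0\ge\frac{\mathcal DG}{2m},\qquad \mathcal D^2G\le2m\,\mathcal DG .
\end{equation}
If $\delta>0$, then $\mathcal DG=-\delta G$ is negative, and both inequalities remain true with $m$ replaced by $1$. Substitution in \eqref{G} gives
\begin{equation}\label{bounds}
\boxed{\;r\le\frac{12}{T^2}\Big(1+\frac\delta2\Big),\qquad \alpha_s\le-\frac{2+\delta+\delta^2}{T^2}\qquad(n=2,\ \delta>0).\;}
\end{equation}

These bounds are optimal. Take $x=s$ and $w_1-w_2=\nu x$, with $\nu>1/2$, and let $x\to0$. Then $b_1T^2/b_0\to-1/(4\nu^2)$, and the higher terms of $G/b_0$ vanish. Both relations in \eqref{bounds} become equalities, and $\delta=2/(4\nu^2-1)$ covers all positive values.

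There is also a lower bound on $r$. From \eqref{AB2},
\begin{equation}
AB=4\sinh^2\frac x2\;(w_1-w_2\beta_+)(w_1-w_2\beta_-),\qquad
\beta_\pm=e^{\pm(x+s)/2}\,\frac{\sinh(s/2)}{\sinh(x/2)} .
\end{equation}
Both brackets are positive, and $\frac12(\beta_++\beta_-)\ge\frac s2\coth\frac x2\ge s/x$. By the inequality of the arithmetic and geometric means, their product is at most $(w_1-w_2s/x)^2=\bar p^2/p_1^2$. Hence
\begin{equation}\label{rlow}
r\ge\frac{3p_1^2}{\sinh^2(p_1T/2)} .
\end{equation}

It remains to bound $p_1$ by observable quantities. First, $B'-p_1B=p_1-w_2(p_1-p_2)e^{-s}>\bar p>0$, so that $p_1<v$. Second, a direct computation gives
\begin{equation}\label{logc}
T^2(BB''-B'^2)=w_1w_2\,e^{x-s}\Big[(x+s)^2-\frac{x^2e^s}{w_2}-\frac{s^2e^{-x}}{w_1}\Big].
\end{equation}
With $w_1=1-w_2$, the sum of the two fractions decreases with $w_2$ in the range $w_2<x/(x+s)$, which is the condition $\bar p>0$. At the end of this range the sum equals $(x+s)(xe^s+se^{-x})$. This is at least $(x+s)^2$, because $e^s\ge1+s$ and $e^{-x}\ge1-x$. So \eqref{logc} is negative, and $v'<0$.

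Since $A''<0$, we then have $-\alpha_s>-u'>u^2$. Consequently $p_1<v=1-n_s-u<1-n_s+\sqrt{-\alpha_s}$. The right-hand side of \eqref{rlow} decreases with $p_1$, and we arrive at
\begin{equation}\label{floor}
r>\frac{3\Lambda^2}{\sinh^2(\Lambda T/2)},\qquad \Lambda=1-n_s+\sqrt{-\alpha_s}.
\end{equation}

\subsection{Comparison with the data}

Table \ref{tab} evaluates \eqref{ns}--\eqref{fNL} at $T=55$, a value typical of Starobinsky inflation with gravitational reheating. The first row is the one-scalar model, which lies more than three standard deviations below $n_s=0.9728\pm0.0029$. The other two rows add a scalar with $\xi_2\simeq-7.5\times10^{-3}$ and $\xi_2\simeq-2.2\times10^{-2}$ respectively. Both sit at the centre of the measured interval.

\begin{table}[ht]
\centering
\begin{tabular}{ccccccccc}
\hline
$p_2$ & $w_2/w_1$ & $u$ & $v$ & $n_s$ & $10^3r$ & $10^3\alpha_s$ & $f_{\rm NL}$ & $T_0$\\
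\hline
-- & $0$ & $0.01626$ & $0.02026$ & $0.9630$ & $3.9$ & $-0.66$ & $0.015$ & $\infty$\\
$-0.02$ & $0.045$ & $0.00472$ & $0.02168$ & $0.9730$ & $4.9$ & $-1.0$ & $0.013$ & $109$\\
$-0.06$ & $0.0014$ & $0.00580$ & $0.02035$ & $0.9730$ & $4.6$ & $-1.3$ & $0.014$ & $90$\\
\hline
\end{tabular}
\caption{Values of the closed formulae for $T=55$ and $p_1=0.004$, i.e.\ $\xi_1\simeq1.5\times10^{-3}$.}
\label{tab}
\end{table}

The second-order terms change $n_s$ by less than $10^{-3}$, an order of magnitude below the effect of the second field. Comparing the rows at equal $N$ instead of equal $T$ would shift $T$ by less than $0.2$. In the second row the amplitude $\mathcal P_\zeta=2.1\times10^{-9}$ fixes $\alpha\simeq1.5\times10^{10}$. For those couplings, the range $0.970\lesssim n_s\lesssim0.976$ corresponds to $0.037\lesssim w_2/w_1\lesssim0.051$, so the trajectory must be selected at the level of about $15\%$.

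The bounds make the two-scalar explanation testable. For $n_s=0.973$ and $T=55$, eq.\ \eqref{bounds} requires $r\lesssim5\times10^{-3}$ and $\alpha_s\lesssim-9\times10^{-4}$, whatever the couplings and the trajectory. If in addition $\alpha_s>-2\times10^{-3}$, eq.\ \eqref{floor} requires $r\gtrsim1.2\times10^{-3}$.

\section{Reheating}\label{V}

In a multi-field model the curvature perturbation can change after inflation, so we must check that \eqref{N} is complete. The preheating channels of \cite{TR} were derived for $\xi>1$, outside our range of couplings, and we consider perturbative decay instead.

Let us expand the Jordan-frame action around the vacuum $\bar\phi_i$ reached by a given trajectory, normalized to $\sum_i\xi_i\bar\phi_i^2=3$. The non-minimal term becomes
\begin{equation}\label{exp}
\frac R2+\frac13\sum_i\xi_i\bar\phi_i\,\delta\phi_i\,R+\frac16\sum_i\xi_i\,\delta\phi_i^2\,R .
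\end{equation}
Since $\bar\phi_i=O(\vartheta^{-1/2})$, the two couplings are of order $\vartheta^{1/2}$ and $\vartheta$. At zeroth order we are left with Starobinsky's model and $n$ massless, minimally coupled scalars. These are the Goldstone boson and the $n-1$ moduli of the surface $y=1$.

The first coupling is odd in $\delta\phi_i$, so it enters masses, decay rates and the expansion history only through its square. All of these thus depend on the vacuum only at relative order $\vartheta$. For instance, \eqref{key} gives the scalaron mass
\begin{equation}
m_s^2=2V_0|\nabla y|^2=\frac3\alpha(1+2y_2),\qquad y_2=\frac38q+O(\vartheta^2).
\end{equation}

We couple the Higgs doublet $\Phi$ through $\frac13\xi_H\Phi^\dagger\Phi R$, and take $\xi_H$ negative and of order one, so that $\Phi$ stays at the origin during inflation. The decay rates of the scalaron into the Higgs and into the massless fields are then the known ones \cite{GT},
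\begin{equation}
\Gamma_H=4(1+2\xi_H)^2\frac{m_s^3}{192\pi},\qquad \Gamma_d=n\,\frac{m_s^3}{192\pi},
\end{equation}
up to relative corrections of order $\vartheta$.

The number of e-folds from $y_e$ to a fixed density in the radiation era depends logarithmically on $m_s$ and on these rates. It is therefore a constant plus $O(\vartheta)$, and it is absorbed in \eqref{N}, as anticipated. Likewise, the branching ratio fluctuates by $O(\vartheta H)$, whereas $\zeta=O(H/\vartheta)$. The isocurvature perturbation of the dark radiation is thus smaller than $\zeta$ by a factor of order $\vartheta^2$.

The amount of dark radiation follows from the branching ratio, as in the one-scalar case \cite{GT}:
\begin{equation}
\Delta N_{\rm eff}=\frac{43}7\Big(\frac{10.75}{106.75}\Big)^{1/3}\frac{\Gamma_d}{\Gamma_H}\simeq\frac{0.71\,n}{(1+2\xi_H)^2}.
\end{equation}
For $n=2$ and $\xi_H=-5/2$, this gives $\Delta N_{\rm eff}\simeq0.09$, with a reheating temperature of about $2\times10^{10}$ GeV.

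\section{Conclusions}\label{VI}

We have extended the inflationary predictions of scale-invariant $R^2$ gravity, on its Minkowski branch, from one scalar to any number of them. The spectrum \eqref{P} includes the full transfer of entropy modes and the first correction in slow roll, and it is not altered by gravitational reheating.

The sign of the non-minimal couplings decides whether the Starobinsky tilt can be exceeded. If none is negative, the ceiling found for one scalar holds for every $n$. With one small negative coupling, two scalars are enough to reach the value preferred by the combined data. In that case $r$ and $\alpha_s$ obey \eqref{bounds} and \eqref{floor}, and a positive running would rule the two-scalar explanation out.

The result has some limitations. The spectra are derived within the slow-roll and $\delta N$ expansions, with the order of the remainders indicated but without rigorous error constants, and the inequalities refer to the leading order. The raised tilt is not an attractor prediction. It depends on the weights $w_i$, and in our examples it goes with a total of about one hundred e-folds, whereas a trajectory that starts at the symmetric point obeys \eqref{ceiling}. The condition $\lambda(\phi)=0$ is a tuning, as it is for one scalar. Finally, the moduli are massless. They exert no fifth force at tree level if the Higgs mass term is proportional to $\sum_i\xi_i\phi_i^2$, which is constant on the Einstein-frame vacuum surface, but other portal couplings would be constrained.

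Two questions remain open. One is the effect of a quartic potential that lifts the moduli, since it may add a second stage of inflation. The other is the region of $(n_s,r,\alpha_s)$ covered by three or more scalars with couplings of both signs, for which \eqref{P} provides the starting point.

\end{document}
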